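\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GILP}{\textsc{gilp}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}

\title{Global variables in ILPs of bounded fractionality:\\ Fans and Branch-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many integer linear programs become easy once a few global variables are fixed. In several cases the whole program is then fixed-parameter tractable in the number $p$ of global variables, however large their domains and coefficients are. This holds when the remaining matrix is totally unimodular, when it describes a matching problem, and, by the recent solution of the 4-block problem, when it is $n$-fold. All these matrices have bounded fractionality. Kouteck\'y, Lassota, and Ligthart showed that their method does not extend to all tractable classes of bounded fractionality, which left open whether the result does.

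We show that it does not, unless $\FPT=\Wone$. There is a polynomial-time solvable class of half-integral matrices for which $p$ additional columns with entries in $\{0,\pm1\}$ make feasibility \Wone-hard. We then determine for which minor-closed classes of column matroids bounded fractionality is sufficient. If the class excludes a fan, the problem is fixed-parameter tractable. If it contains all fans but excludes a planar graph, the problem is \Wone-hard, and the best possible exponent of the running time is $\Theta(p)$ under the Exponential Time Hypothesis. In the remaining case it is \NP-hard without any global variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

A standard way to solve a large integer linear program (ILP) is to identify a few variables that tie it together, and to hand the rest to a specialized algorithm. If these \emph{global} variables have small domains, one can try all their values. If the domains are large, one has to understand how the rest of the program depends on them. We study the following problem, with the number $p$ of global variables as the parameter.

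\begin{quote}
\textsc{ilp with global variables} -- \GILP\\
\textbf{Input:} Matrices $A\in\Z^{m\times n}$ and $C\in\Z^{m\times p}$, a vector $b\in\Z^m$, finite integer bounds on all variables, and a linear objective.\\
\textbf{Task:} Minimize the objective over all $(y,x)\in\Z^p\times\Z^n$ that respect the bounds and satisfy $Cy+Ax=b$, or report that there are none.
\end{quote}

We call $A$ the \emph{local matrix}. If it is totally unimodular (TU), then $x$ may be relaxed, and Lenstra's algorithm~\cite{Lenstra} shows that \GILP{} is fixed-parameter tractable (\FPT). The same conclusion is known for matching constraints~\cite{LL}. Most recently it was proved for $n$-fold matrices, which settled the long-standing 4-block problem~\cite{JOW,KLL}.

These local matrices share a polyhedral property. Call $A$ \emph{$q$-integral} if, for all integral $b,l,u$, every vertex of $\{x: Ax=b,\ l\le x\le u\}$ lies in $\frac1q\Z^n$; infinite bounds are allowed here. A class has \emph{bounded fractionality} if one $q$ works for all its members. Kouteck\'y, Lassota, and Ligthart~\cite{KLL} single out the natural common generalization of the results above, in which $A$ comes from any tractable class of bounded fractionality. Their algorithm needs the polyhedra of $A$ to have the integer decomposition property after a bounded dilation, and they prove that bounded fractionality does not imply this. That is an obstacle for one technique, and it leaves the complexity of the problem open. We settle it.

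\paragraph{Half-integral matrices.} Fractionality $1$ is the TU case. We show that the general statement fails already for fractionality $2$. There is a class of $2$-integral matrices with entries in $\{0,\pm1,\pm2\}$ over which integer programming takes polynomial time, but for which \GILP{} is \Wone-hard. Under the Exponential Time Hypothesis (ETH) it cannot be solved in time $f(p)|I|^{o(p)}$, where $|I|$ is the input length (Theorem~\ref{thm:hard}). The reason is that a half-integral subsystem can exclude one value from the middle of a long interval.

\paragraph{Fans and branch-depth.} We next ask what must be added to bounded fractionality. Restricting the column matroid of $A$ is a natural choice, since it is unaffected by row operations. Fix a minor-closed class $\M$ of matroids and a multiple $q$ of $30$, and allow all $q$-integral local matrices whose matroid lies in $\M$. Exactly one of the following happens (Theorem~\ref{thm:main}).
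\begin{enumerate}
\item $\M$ excludes a fan, and \GILP{} is \FPT.
\item $\M$ contains all fans but excludes a planar graph. Then \GILP{} is \Wone-hard and can be solved in time $f(p)\,n^p|I|^{\Oh(1)}$.
\item $\M$ contains all planar graphs, and \GILP{} is \NP-hard for $p=0$.
\end{enumerate}
The algorithms work for every fixed $q$. The main step is a structural result for the first case: bounded fractionality together with bounded branch-depth does imply the decomposition property after a bounded dilation (Theorem~\ref{thm:tame}). Matrices of bounded branch-depth can nest global rows and global columns in any order, which in general makes ILPs \NP-hard~\cite{EGKOPW}. We show that bounded fractionality allows only boundedly many subsystems on each level to interact with both the global columns and the global rows.

\paragraph{Related work.} Dvo\v{r}\'ak et al.~\cite{DEGKO} studied ILPs with few global variables and constraints. Cslovjecsek et al.~\cite{CKLPP} and Eisenbrand and Rothvoss~\cite{ER} handled large global coefficients in two-stage programs by guessing residues of the global variables. Ligthart~\cite{Ligthart} connected this approach to the integer decomposition property, and established the property for matrices with small entries and bounded primal or dual treedepth. The framework was completed in~\cite{KLL}, and we use it as a black box. Fractionality is closely tied to circuit imbalances; see Ekbatani, Natura, and V\'egh~\cite{ENV}. Matroid parameters were applied to ILPs by Cunningham and Geelen~\cite{CG} and by Bria\'nski et al.~\cite{BKKPS}, among others.

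\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:lower} contains the lower bounds. In Section~\ref{sec:depth} we prove the decomposition property for bounded branch-depth, and in Section~\ref{sec:alg} we derive the algorithms and the classification. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Parameterized complexity.} A problem is \FPT{} if it can be solved in time $f(p)|I|^{\Oh(1)}$ for a computable function $f$. Deciding whether an $n$-vertex graph has a clique of size $p$ is \Wone-hard, and under ETH it cannot be done in time $f(p)n^{o(p)}$~\cite{CHKX}. We write $[n]=\{1,\dots,n\}$.

\paragraph{Matroids and tableaux.} See Oxley~\cite{Oxley} for background. By a \emph{space} we mean a linear subspace $V\subseteq\Q^E$. The circuits of its matroid $M(V)$ are the minimal supports of nonzero vectors in $V$. Thus $M(A):=M(\ker A)$ is the column matroid of $A$. A \emph{circuit vector} is an integer vector of $V$ with coprime entries whose support is a circuit.

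For a basis $B$ of $M(V)$ and $N=E\setminus B$, the \emph{tableau} is the matrix $R$ with $V=\{x: x_B=Rx_N\}$. We write $R[X,Y]$ for the submatrix with rows $B\cap X$ and columns $N\cap Y$, and $R[X,Y]x$ for its product with $x_{N\cap Y}$. The matrix $R[X,X]$ is a tableau of a space on $X$. The matroid of that space is a minor of $M(V)$, and each of its tableaux is a submatrix of a tableau of $V$. The \emph{connectivity} of $X\subseteq E$ is
\begin{equation}\label{eq:lambda}
\lambda(X)=\rk R[X,E\setminus X]+\rk R[E\setminus X,X].
\end{equation}
For $V=\ker A$ it equals the dimension of the intersection of the column spans of $X$ and $E\setminus X$. It does not increase when passing to a minor, and it changes by at most one when an element is added to $X$.

\paragraph{Branch-depth and branch-width.} A \emph{decomposition} of a matroid is a rooted tree whose leaves are the elements. It has \emph{width at most $k$} if, for every node and every set of its children, the elements below these children form a set of connectivity at most $k$. The \emph{branch-width} is the least width of a decomposition in which every node has at most two children.\footnote{Some authors add one to this number.} The \emph{branch-depth}~\cite{DKO} is the least $k$ for which there is a decomposition of height and width at most $k$. Branch-depth bounds branch-width, since every node can be expanded into a binary tree.

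A \emph{fan} is a path together with one further vertex adjacent to all vertices of the path. We identify graphs with their cycle matroids.

\begin{theorem}[\cite{GGW,GHMO}]\label{thm:minors}
(1) For every finite field and every planar graph $H$, the matroids representable over that field with no $H$-minor have bounded branch-width.
(2) For every $w$ and every fan $F$, the matroids of branch-width at most $w$ with no $F$-minor have bounded branch-depth.
\end{theorem}

\paragraph{Fractionality.} Rescaling variables in the Hoffman--Kruskal theorem~\cite{Schrijver} gives our source of $q$-integral matrices.

\begin{observation}\label{obs:scaled}
If each column of a TU matrix is multiplied by a positive divisor of $q$, then the result is $q$-integral.
\end{observation}

Our algorithms need only a weaker condition. Call a space \emph{$q$-bounded} if all its tableaux have entries in $\frac1q\Z$. The following facts are standard (cf.~\cite{ENV}).

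\begin{proposition}\label{prop:bounded}
(1) If $A$ is $q$-integral, then $\ker A$ is $q$-bounded.
(2) A space is $q$-bounded if and only if all nonzero entries of its circuit vectors divide $q$. Its tableau entries then have absolute value at most $q$.
(3) Multiplying some coordinates of a $q$-bounded space by a positive integer $\rho$ gives a $q\rho$-bounded space.
(4) The matroid of a $q$-bounded space is representable over $\mathrm{GF}(\pi)$ for every prime $\pi\nmid q$.
\end{proposition}

\begin{proof}
For (1), take $b=0$, fix one nonbasic variable to $1$ and the others to $0$, and leave the basic variables free. The polyhedron is a single point, which gives a column of the tableau. For (2), the tableau columns are given by the vectors $u/u_e$, where $u$ is a circuit vector and $u_e\ne0$. The vector $qu/u_e$ is integral exactly if $u_e$ divides $q$. In (3), tableau entries are multiplied by $1$, $\rho$, or $1/\rho$. For (4), a nonzero subdeterminant of a tableau is, up to sign, a product of successive pivot elements. By (2) these are quotients of divisors of $q$, so the subdeterminant stays nonzero modulo $\pi$.
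\end{proof}

\paragraph{Conformal sums.} Write $y\sqsubseteq z$ if each $y_e$ lies between $0$ and $z_e$. A sum $z=\sum_i y_i$ is \emph{conformal} if $y_i\sqsubseteq z$ for all $i$. The \emph{Graver elements} of $V$ are its $\sqsubseteq$-minimal nonzero integer vectors. Each integer vector of $V$ is a conformal sum of Graver elements, and each vector of $V$ is a conformal sum of at most $|E|$ nonnegative multiples of circuit vectors. If $f$ is separable convex, then
\begin{equation}\label{eq:convex}
f(x+v)+f(x'-v)\le f(x)+f(x')\qquad\text{whenever } v\sqsubseteq x'-x.
\end{equation}
We use a lemma of Klein, in the form obtained by applying it repeatedly.

\begin{lemma}[\cite{Klein}]\label{lem:klein}
For all $s$ and $\Delta$ there is a $K$ with the following property. If finitely many multisets of nonzero vectors from $\{0,\dots,\Delta\}^s$ have the same sum, then they can be partitioned into equally many parts of size at most $K$ such that, for every $j$, the $j$-th parts have the same sum.
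\end{lemma}

\paragraph{Optimizing over global variables.} The next theorem is the linear-objective case of the framework of Ligthart~\cite{Ligthart}, as strengthened in~\cite[Section~3]{KLL}. As in these papers, the running times of our algorithms count arithmetic operations and oracle calls.

\begin{theorem}[\cite{KLL}]\label{thm:kll}
Let $A\in\Z^{m\times n}$, let $\bar A=[A\ \ I]$, and let a positive integer $\mu$ be given. Assume the following.
\begin{enumerate}
\item[(a)] For all $r\in\Z^m$ and all separable convex $f$ with values in $\mathbb R\cup\{\infty\}$, the function $h(z)=\inf\{f(x):\bar Ax=r+\mu z,\ x\in\Z^{n+m}\}$ is midpoint convex. That is, $2h(z)\le h(z-e)+h(z+e)$ for all $z,e\in\Z^m$.
\item[(b)] Given a feasible point, any finite separable convex function with a comparison oracle can be minimized over $\{x\in\Z^{n+m}:\bar Ax=b,\ l\le x\le u\}$ in polynomial time.
\end{enumerate}
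Then \GILP{} with local matrix $A$ can be solved in time $\mu^p\,2^{\Oh(p^2\log p)}|I|^{\Oh(1)}$. This remains true if the bounds on $y$ are replaced by an arbitrary rational polytope.
\end{theorem}

\section{Lower bounds for bounded fractionality}\label{sec:lower}

In Section~\ref{sec:gadget} we build subsystems that forbid a single value of their right-hand side. Section~\ref{sec:clique} uses them to prove \Wone-hardness, and Section~\ref{sec:planar} treats planar graphs.

\subsection{Subsystems that exclude one value}\label{sec:gadget}

Both constructions force many binary variables to be equal by means of congruences. Doing so by equations would create large fractionality as soon as the variables are added up. The second construction also writes the sum as a chain of partial sums, a standard way to keep the width small (see, e.g., Jansen and Kratsch~\cite{JK}).

\begin{lemma}\label{lem:gadget}
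Let $0\le c\le U$ be integers with $U\ge1$. In time polynomial in $U$ one can construct a system $Ax=(0,\dots,0,t)^T$, $l\le x\le u$, with bounds of magnitude $\Oh(U)$, that for $t\in\{0,\dots,U\}$ has an integer solution if and only if $t\ne c$. The matrix can be chosen in either of two ways:
\begin{enumerate}
\item[(a)] $A$ is $2$-integral, has entries in $\{0,\pm1,\pm2\}$, and $M(A)$ has branch-width at most $2$;
\item[(b)] $A$ is $30$-integral and $M(A)$ is a fan.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the last equation reads $s+v=t$. Here $s$ is a linear expression whose possible values under the other constraints are exactly $0$ and $\sigma$, for some $\sigma>U$. The variable $v$ occurs nowhere else and has bounds $c+1-\sigma\le v\le c-1$. The feasible values of $t$ are then the integers in
\[
[c+1-\sigma,\ c-1]\ \cup\ [c+1,\ c-1+\sigma].
\]
These include all of $\{0,\dots,U\}$ except $c$.

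\emph{Construction (a).} Let $\sigma=U+1$. Take binary variables $x_1,\dots,x_\sigma$ and $w_1,\dots,w_{\sigma-1}$, and the equations
\[
x_i+x_{i+1}=2w_i\quad(1\le i<\sigma),\qquad\qquad x_1+\dots+x_\sigma+v=t.
\]
The first equations say that all $x_i$ are equal, so their sum is $0$ or $\sigma$, and both values occur. The submatrix on the columns $x_i$ has consecutive ones in every row, so it is TU. Each other column is a unit vector times $1$ or $-2$. By Observation~\ref{obs:scaled}, $A$ is $2$-integral. In the order $x_1,w_1,x_2,w_2,\dots,x_\sigma,v$, at most two rows meet both a prefix and its complement. Hence every prefix has connectivity at most $2$, which bounds the branch-width.

\emph{Construction (b).} Let $a_i=2$ for odd $i$ and $a_i=3$ for even $i$. Let $\delta_1=2$, let $\delta_i=1$ for even $i$, and let $\delta_i=5$ for odd $i\ge3$. The sum $\sigma_i=\delta_1+\dots+\delta_i$ is $3i-1$ for odd $i$ and $3i-3$ for even $i$, so $a_i$ divides $\sigma_i$. Put $L=U+1$ and $\sigma=\sigma_L>U$. Take binary variables $x_1,\dots,x_L$, variables $0\le w_1,\dots,w_L\le\sigma$, and the equations
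\[
a_1w_1=\delta_1x_1,\qquad a_iw_i=a_{i-1}w_{i-1}+\delta_ix_i\quad(2\le i\le L),\qquad a_Lw_L+v=t.
\]
Suppose that $x_1=\dots=x_{i-1}$ for some $i\ge2$. Then $a_iw_i=\sigma_ix_1+\delta_i(x_i-x_1)$. Since $a_i$ divides $\sigma_i$ but not $\delta_i$, we get $x_i=x_1$. Thus $a_Lw_L$ is $0$ or $\sigma$, and both values occur.

Divide the column of $x_i$ by $\delta_i$ and the column of $w_i$ by $a_i$. The result is the incidence matrix of an oriented fan, without the row of its central vertex. The $w_i$ form the path, and $x_1,\dots,x_L,v$ are the spokes. So $M(A)$ is a fan, and $A$ is $30$-integral by Observation~\ref{obs:scaled}.
\end{proof}

\subsection{Hardness in the number of global variables}\label{sec:clique}

We encode vertices by a Sidon set, a common device in hardness proofs for ILPs (cf.~\cite{DEGKO}).

\begin{theorem}\label{thm:hard}
Deciding feasibility for \GILP{} is \Wone-hard, and under ETH it cannot be done in time $f(p)|I|^{o(p)}$. This holds even if $C$ has entries in $\{0,\pm1\}$, all numbers are written in unary, and $A$ is restricted in either of the following ways:
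\begin{enumerate}
\item[(a)] $A$ is $2$-integral, has entries in $\{0,\pm1,\pm2\}$, and $M(A)$ has branch-width at most $2$;
\item[(b)] $A$ is $30$-integral and $M(A)$ is a minor of a fan.
\end{enumerate}
\end{theorem}

\begin{proof}
We reduce from deciding whether a graph $G$ on vertex set $[\nu]$ has a clique of size $p$.

\emph{Construction.} For $v\in[\nu]$ let $s_v=v+2\nu v^2$, and let $U=2s_\nu$. Take global variables $0\le y_1,\dots,y_p\le s_\nu$, and impose two kinds of conditions.
\begin{itemize}
\item For each $i$ and each $c\in\{0,\dots,U\}\setminus\{s_1,\dots,s_\nu\}$, require $y_i\ne c$.
\item For each $i<j$ and each $c\in\{0,\dots,U\}\setminus\{s_u+s_v: uv\in E(G)\}$, require $y_i+y_j\ne c$.
\end{itemize}
Each condition is enforced by its own copy of the system from Lemma~\ref{lem:gadget}, with $y_i$ or $y_i+y_j$ in place of $t$. This takes polynomial time, and all numbers are polynomially bounded. The local matrix is the direct sum of the matrices of these copies. Direct sums preserve $q$-integrality and bounds on branch-width. A direct sum of fans is obtained from one large fan by deleting edges of its path.

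\emph{Correctness.} The number $s_u+s_v$ determines $u+v\in\{2,\dots,2\nu\}$ through its residue modulo $2\nu$. It therefore determines $u^2+v^2$, and hence the multiset $\{u,v\}$. The first conditions say that $y_i=s_{v_i}$ for some vertices $v_1,\dots,v_p$. The second conditions then say that these vertices are distinct and pairwise adjacent.
\end{proof}

Without global variables, both classes are solvable in polynomial time by Theorem~\ref{thm:alg} below.

\subsection{Planar graphs}\label{sec:planar}

\begin{proposition}\label{prop:planar}
Deciding feasibility for \GILP{} is \NP-hard even if $p=0$, the matrix $A$ is $3$-integral, and $M(A)$ is a planar graph.
\end{proposition}

\begin{proof}
It is \NP-hard to decide whether a set $X$ can be partitioned into triples from a given family, even if every element lies in two or three triples and the incidence graph is planar~\cite{DF}. We may assume that the number of elements in each component of this graph is divisible by three.

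Replace each edge by two parallel arcs from the triple to the element. The first carries a flow $x\in\{0,1\}$, and the second carries a flow $3w$ with $-|X|\le w\le|X|$. Every element has demand $1$. In each component one triple supplies the total demand of the component, and the other triples have supply $0$. The matrix of the conservation equations is as required, by Observation~\ref{obs:scaled}.

Consider a solution modulo $3$. At a triple, the three variables $x$ are all $0$ or all $1$. At an element, exactly one variable $x$ is $1$. This gives a partition. Conversely, set the variables $x$ according to a partition. The remaining imbalances are multiples of $3$ that sum to zero in each component, and the positive ones sum to at most $|X|$. They can be routed along a spanning forest using the variables $w$.
\end{proof}

\section{Spaces of bounded branch-depth}\label{sec:depth}

We now show that bounded branch-depth rules out subsystems like those of Lemma~\ref{lem:gadget}. Our induction maintains two properties together. The second is a form of Ligthart's integer decomposition property after dilation~\cite{Ligthart}.

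\begin{definition}\label{def:tame}
A space $V\subseteq\Q^E$ is \emph{$\mu$-divisible} if, for all $r\ge1$ and all $a,z\in\Z^E$ with $z\in r\mu a+V$, the vector $z$ is a conformal sum of $r$ integer vectors from $\mu a+V$. It is \emph{$(g,\mu)$-tame} if, in addition, all its Graver elements have maximum norm at most $g$.
\end{definition}

A $\mu$-divisible space is $\mu'$-divisible for every multiple $\mu'$ of $\mu$. A direct sum of $(g,\mu)$-tame spaces is $(g,\mu)$-tame, and each of its Graver elements lies in a single summand. The space $\Q^E$ is $(1,1)$-tame. Auxiliary variables can be removed as follows.

\begin{observation}\label{obs:extension}
Let $\Psi(x)=(x,Fx)$ for an integer matrix $F$. If $\Psi(V)$ is $(g,\mu)$-tame, then so is $V$: apply $\Psi$ to the given vectors, decompose, and project back.
\end{observation}

\subsection{Global rows and global columns}

The two operations in this subsection are the ones behind $n$-fold and two-stage matrices. The proofs adapt familiar arguments for those classes (cf.~\cite{Klein,Ligthart}).

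\begin{observation}\label{obs:regroup}
A multiset of integers from $[K]$ with sum $r\cdot K\cdot K!$ can be partitioned into $r$ parts, each with sum $K\cdot K!$.
\end{observation}

\begin{proof}
As long as the sum exceeds $K\cdot K!$, some value contributes at least $K!$, and we remove copies of it with sum exactly $K!$. We stop after $(r-1)K$ steps. What is left is one part, and the removed batches, taken $K$ at a time, form the others.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $V$ be $(g,\mu)$-tame, and let $D$ be an integer matrix with $k$ rows such that $\|Dh\|_\infty\le\gamma$ for all Graver elements $h$ of $V$. Then $V\cap\ker D$ is $(g',\mu')$-tame, where $g'$ and $\mu'$ depend only on $g,\mu,k,\gamma$.
\end{lemma}

\begin{proof}
First let $k=1$ and $V'=V\cap\ker D$. Integers $\delta_i\in[-\gamma,\gamma]$ with sum zero can be partitioned into zero-sum parts of size at most some $K=K(\gamma)$. To see this, apply Lemma~\ref{lem:klein} to the vectors $(1,\delta_i+\gamma)$ and to equally many copies of $(1,\gamma)$.

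\emph{Graver elements.} Write a Graver element of $V'$ as a conformal sum of Graver elements $h_i$ of $V$, and partition the numbers $Dh_i$ as above. By minimality there is only one part. So the element is a sum of at most $K$ Graver elements of $V$.

\emph{Divisibility.} Let $\mu'=\mu\cdot K\cdot K!$ and let $z\in r\mu'a+V'$ be integral. Write $z$ as a conformal sum of $r\cdot K\cdot K!$ integer vectors $y_i\in\mu a+V$. The integers $\delta_i=D(y_i-\mu a)$ sum to zero. Choose the $y_i$ so that $\sum_i\delta_i^2$ is minimal.

Suppose that $\delta_i-\delta_j>\gamma$. Since $y_i-y_j\in V$, there is a Graver element $h\sqsubseteq y_i-y_j$ with $0<Dh\le\gamma$. The vectors $y_i-h$ and $y_j+h$ lie coordinatewise between $y_i$ and $y_j$. They can therefore replace $y_i$ and $y_j$, which decreases the sum of squares. This contradiction shows that $|\delta_i|\le\gamma$ for all $i$. Partition the $\delta_i$ into zero-sum parts of size at most $K$, and use Observation~\ref{obs:regroup} to merge these into $r$ parts of size $K\cdot K!$. The corresponding sums of the $y_i$ lie in $\mu'a+V'$.

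For $k>1$, add the rows one at a time. In each step the bound for the remaining rows grows by at most the factor $K$ of that step.
\end{proof}

\begin{lemma}\label{lem:columns}
Let $T,E_1,\dots,E_\ell$ be disjoint sets with $|T|\le k$, and let each $V_i\subseteq\Q^{T\cup E_i}$ be $(g,\mu)$-tame. Then the space $V$ of all vectors on $T\cup E_1\cup\dots\cup E_\ell$ whose restriction to each $T\cup E_i$ lies in $V_i$ is $(g',\mu')$-tame, where $g'$ and $\mu'$ depend only on $g,\mu,k$.
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma~\ref{lem:klein} for $s=k+1$ and $\Delta=2g$.

\emph{Graver elements.} Let $z\in V$ be integral, and write each restriction $z_{T\cup E_i}$ as a conformal sum of Graver elements of $V_i$. Summands that vanish on $T$ extend by zeros to vectors of $V$. Restrict the other summands to $T$ and take absolute values coordinatewise. This gives $\ell$ multisets with the same sum, which we partition by Lemma~\ref{lem:klein}. For each $j$, the sums of the summands in the $j$-th parts agree on $T$, so they combine into a vector of $V$. Thus $z$ is a conformal sum of integer vectors of $V$ of norm at most $Kg$.

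\emph{Divisibility.} Let $\mu'=\mu\cdot K\cdot K!$, let $z\in r\mu'a+V$ be integral, and put $r'=r\cdot K\cdot K!$. For each $i$, write $z_{T\cup E_i}$ as a conformal sum of $r'$ integer vectors from $\mu a_{T\cup E_i}+V_i$, minimizing the sum of their squared Euclidean norms. Any two of these vectors $y,y'$ satisfy $\|y-y'\|_\infty\le g$. Otherwise, take a Graver element $h\sqsubseteq y-y'$ that is nonzero in a violating coordinate. Replacing $y,y'$ by $y-h,y'+h$ changes the sum of squares by $-2h^T(y-y'-h)<0$.

Hence each $y_T$ is within distance $g$ of $z_T/r'$. With $o=\lceil z_T/r'\rceil-g\mathbf 1$, the vectors $(1,y_T-o)$ have entries in $\{0,\dots,2g\}$, and their sum does not depend on $i$. Apply Lemma~\ref{lem:klein}. The $j$-th parts have a common size $n_j\le K$, and their sums agree on $T$. They combine into an integer vector of $n_j\mu a+V$, and $z$ is the conformal sum of these vectors. Observation~\ref{obs:regroup} merges them into $r$ vectors from $\mu'a+V$.
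\end{proof}

\subsection{Choosing a basis}

A node of a decomposition does not come with global rows and columns. Bria\'nski, Kr\'al', and Pek\'arkov\'a~\cite{BKP} showed that they can be supplied by adding elements to the matroid. New elements could spoil the fractionality, so we instead find a suitable tableau of the given space.

\begin{lemma}\label{lem:groups}
Let $V\subseteq\Q^E$, and let $E$ be partitioned into \emph{blocks} such that every union of blocks has connectivity at most $k$. Then there are a tableau $R$ and a partition of $E$ into at most $2k+1$ unions of blocks, called \emph{groups}, with the following property: an entry of $R$ is zero whenever its row and column lie in the same group but in different blocks.
\end{lemma}

\begin{proof}
Let $M=M(V)$. For a minor $M'$ whose ground set is a union of blocks, let $\beta(M')$ be the largest connectivity in $M'$ of a union of blocks. If $\beta(M')=0$, then by~\eqref{eq:lambda} no tableau of $M'$ has a nonzero entry between different blocks. In particular, one group suffices if $\beta(M)=0$.

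Otherwise we use induction on $k$. Let $X$ be an inclusion-minimal union of blocks such that $\beta(M/Y)>0$, where $Y=E\setminus X$. Let $Z\subseteq X$ be a block. By minimality, $\beta(M/(Y\cup Z))=0$.

Consider a basis that contains a basis of $M|Y$. Its tableau satisfies $R[X,Y]=0$, and $R[X,X]$ and $R[Y,Y]$ are tableaux of $M/Y$ and $M|Y$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So~\eqref{eq:lambda} gives
\[
\lambda_M(X'\cup Y')\ \ge\ \lambda_{M/Y}(X')+\lambda_{M|Y}(Y')\qquad\text{for all } X'\subseteq X,\ Y'\subseteq Y.
\]
Hence $\beta(M|Y)\le k-1$, and induction yields a basis of $M|Y$ and at most $2k-1$ groups in $Y$. Extend this basis first to a basis of $M|(Y\cup Z)$ and then to a basis of $M$. Now $R[X\setminus Z,X\setminus Z]$ is a tableau of $M/(Y\cup Z)$, so we can add the two groups $Z$ and $X\setminus Z$.
\end{proof}

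\subsection{Divisibility for bounded branch-depth}

\begin{theorem}\label{thm:tame}
For all $d,k,q\ge1$ there are $g$ and $\mu$ such that every $q$-bounded space whose matroid has a decomposition of height at most $d$ and width at most $k$ is $(g,\mu)$-tame.
\end{theorem}

\begin{proof}
We use induction on $d$, simultaneously for all $k$ and $q$. In this proof, a number is \emph{small} if its absolute value is bounded by a function of $d,k,q$. A space is \emph{tame} if it is $(g,\mu)$-tame for some $g,\mu$ that depend only on $d,k,q$.

Let $V\subseteq\Q^E$ be the given space; we may assume $|E|\ge2$. As blocks, take the sets of elements below the children of the root. Lemma~\ref{lem:groups} gives a tableau $R$, with basis $B$ and $N=E\setminus B$, and at most $2k+1$ groups $G_i$. By Proposition~\ref{prop:bounded}, the entries of $R$ come from a finite set that depends only on $q$.

\emph{Boundary variables.} Let $T_i\subseteq N\setminus G_i$ index a column basis of $R[G_i,E\setminus G_i]$, and let $S_i\subseteq B\setminus G_i$ index a row basis of $R[E\setminus G_i,G_i]$. By~\eqref{eq:lambda} we have $|T_i|+|S_i|\le k$. For $x\in\Q^E$, let $t_i(x)\in\Q^{T_i}$ be the unique vector with
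\begin{equation}\label{eq:t}
R[G_i,T_i]\,t_i(x)=R[G_i,E\setminus G_i]\,x.
\end{equation}
Choose $B_i\subseteq B\cap G_i$ and $N_i\subseteq N\cap G_i$ such that $R[B_i,T_i]$ and $R[S_i,N_i]$ are invertible. For $j\ne i$, the rows of $R[B_i,G_j]$ are combinations of the rows of $R[S_j,G_j]$, and the coefficients can be read off in the columns $N_j$. Therefore
\begin{equation}\label{eq:gamma}
t_i(x)=\sum_{j\ne i}\Gamma_{ij}\,R[S_j,G_j]\,x,\qquad\text{where }\ \Gamma_{ij}=R[B_i,T_i]^{-1}R[B_i,N_j]\,R[S_j,N_j]^{-1}.
\end{equation}
The three factors of $\Gamma_{ij}$ have at most $k$ rows and columns. So its entries come from a finite set that depends only on $k$ and $q$.

\emph{Pieces.} Consider the bipartite graph on $B\cup N$ whose edges are the nonzero entries of $R$. A \emph{piece} is the vertex set of a component of the subgraph induced by one group. Each piece lies inside a block. A piece $H\subseteq G_i$ \emph{reads} if $R[H,T_i]\ne0$, and it \emph{writes} if $R[S_i,H]\ne0$. Let $\nu_i$ be the number of pieces in $G_i$ that do both.

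\begin{claim}\label{claim:few}
For every $i$ we have $\nu_i\le4k^2q^2$.
\end{claim}

\begin{proof}
Let $H\subseteq G_i$ read and write. Choose $\tau\in T_i$ and $\sigma\in S_i$ that have neighbors in $H$. Take a shortest path
\[
\tau,\ r_1,\ c_1,\ r_2,\ c_2,\ \dots,\ r_\ell,\ c_\ell,\ \sigma
\]
whose interior $P$ is nonempty and contained in $H$. The $r_j$ are rows and the $c_j$ are columns. The path has no chords other than possibly $\sigma\tau$. So $R[P,P]$ is lower bidiagonal, with no zeros on its two diagonals. It is invertible, and entry $(\ell,1)$ of its inverse is nonzero. The only neighbors of $\tau$ and $\sigma$ in $P$ are $r_1$ and $c_\ell$, respectively. Hence
\[
\gamma_H:=R[\sigma,P]\,R[P,P]^{-1}R[P,\tau]\ne0.
\]

Let $\mathcal H$ be any set of such pieces of $G_i$ with the same pair $(\sigma,\tau)$. There are no edges between them. Pivoting on the interiors of all their paths therefore gives a tableau of $V$ whose entry in position $(\sigma,\tau)$ is
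\[
R[\sigma,\tau]-\sum_{H\in\mathcal H}\gamma_H.
\]
Both this number and $R[\sigma,\tau]$ lie in $\frac1q\Z\cap[-q,q]$. Taking a single piece shows that $|\gamma_H|\ge1/q$. If all $\gamma_H$ with $H\in\mathcal H$ have the same sign, it follows that $|\mathcal H|\le2q^2$. There are at most $k^2$ pairs and two signs.
\end{proof}

\emph{The space of a piece.} For a piece $H\subseteq G_i$, put $T_H=T_i$ if $H$ reads, and $T_H=\emptyset$ otherwise. Put $S_H=S_i$ if $H$ writes, and $S_H=\emptyset$ otherwise. Terms with an empty index set are omitted below. Define
\[
s_H(x)=R[S_H,H]\,x+R[S_H,T_H]\,t_i(x).
\]
By~\eqref{eq:gamma} there is a positive integer $\rho$, depending only on $k$ and $q$, such that all maps $\rho t_i$ and $\rho s_H$ have integer matrices. Let $V_H$ be the space of all $(x,\tilde t_i,\tilde s_H)\in\Q^H\times\Q^{T_H}\times\Q^{S_H}$ with
\begin{align}
x_{B\cap H}&=R[H,H]\,x+\rho^{-1}R[H,T_H]\,\tilde t_i,\label{eq:piece1}\\
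\tilde s_H&=\rho\,R[S_H,H]\,x+R[S_H,T_H]\,\tilde t_i.\label{eq:piece2}
\end{align}
This is the space with tableau $R[H',H']$, for $H'=H\cup T_H\cup S_H$, after multiplying the coordinates in $T_H\cup S_H$ by $\rho$. So $V_H$ is $q\rho$-bounded, and its matroid is a minor of $M(V)$ on $H'$.

\begin{claim}\label{claim:pieces}
All spaces $V_H$ are tame.
\end{claim}

\begin{proof}
Let $v$ be the child of the root whose block contains $H$. If $v$ is a leaf, which is always the case for $d=1$, then $|H'|\le k+1$. In this case $V_H$ is cut out of $\Q^{H'}$ by at most $k+1$ equations with small integer coefficients, and Lemma~\ref{lem:rows} applies.

Otherwise take the subtree rooted at $v$, prune it so that its leaves are the elements of $H$, and attach the elements of $T_H\cup S_H$ as children of $v$. This is a decomposition of $M(V_H)$ of height at most $d-1$. Its width is at most $2k$, since connectivity does not increase in minors and at most $k$ elements were attached. The induction hypothesis for $(d-1,2k,q\rho)$ applies.
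\end{proof}

\emph{Gluing the pieces.} Introduce one vector of variables $\tilde t_i\in\Q^{T_i}$ for each group, and one vector $\tilde s_H\in\Q^{S_H}$ for each piece. These variables are distinct from each other and from $x\in\Q^E$. Let $W$ be the space of all $(x,\tilde t,\tilde s)$ that satisfy~\eqref{eq:piece1} and~\eqref{eq:piece2} for every piece. It is a direct sum of spaces of two kinds:
\begin{itemize}
\item for each group with $T_i\ne\emptyset$, the spaces of its reading pieces, glued along $\tilde t_i$;
\item for each piece $H$ that does not read, the space $V_H$.
\end{itemize}
By Claim~\ref{claim:pieces} and Lemma~\ref{lem:columns}, $W$ is tame. Now impose, for every $i$, the equations
\begin{equation}\label{eq:link}
\tilde t_i=\sum_{j\ne i}\Gamma_{ij}\Bigl(\ \sum_{H\subseteq G_j\text{ writes}}\tilde s_H\ -\ \nu_j\,R[S_j,T_j]\,\tilde t_j\Bigr).
\end{equation}
These are at most $k(2k+1)$ equations. By Claim~\ref{claim:few}, they have small integer coefficients after clearing denominators. The same claim shows that they involve only a small number of variables from each summand of $W$. Indeed, from a summand of the first kind they involve only $\tilde t_j$ and the vectors $\tilde s_H$ of the $\nu_j$ pieces that both read and write. From a summand of the second kind they involve only $\tilde s_H$.

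A Graver element of $W$ has small norm and lies in one summand, so the rows of~\eqref{eq:link} take small values on it. By Lemma~\ref{lem:rows}, the subspace $W'\subseteq W$ defined by~\eqref{eq:link} is tame.

\emph{Recovering $V$.} Let $\Psi(x)=\bigl(x,(\rho t_i(x))_i,(\rho s_H(x))_H\bigr)$. By~\eqref{eq:piece2}, the bracket in~\eqref{eq:link} equals $\rho R[S_j,G_j]x$. In view of~\eqref{eq:gamma}, equations~\eqref{eq:piece2} and~\eqref{eq:link} together say exactly that $(x,\tilde t,\tilde s)=\Psi(x)$. For such a vector, \eqref{eq:t} turns~\eqref{eq:piece1} into $x_{B\cap H}=R[H,E]x$. These equations, taken over all pieces, say that $x\in V$. Thus $W'=\Psi(V)$, and $V$ is tame by Observation~\ref{obs:extension}.
\end{proof}

\section{Algorithms and classification}\label{sec:alg}

We need two more ingredients, both obtained by known methods. The first gives divisibility without any assumption on the matroid, at the price of a dilation that grows with the dimension. It is the usual Carath\'eodory argument.

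\begin{lemma}\label{lem:nq}
Every $q$-bounded space $V\subseteq\Q^n$ is $nq$-divisible.
\end{lemma}

\begin{proof}
Let $z\in rnqa+V$ be integral. Let $P$ be the polyhedron of all $y\in qa+V$ that vanish where $z$ does and satisfy $y_ez_e\ge0$ for all $e$. It is pointed, and it contains $z/(rn)$. The support of a vertex $y$ of $P$ is contained in some basis $B$. Then $y_B=qa_B-qRa_N$, so $y$ is integral.

Write $z=\sum_i\alpha_iy_i+v$ with at most $n+1$ vertices $y_i$, coefficients $\alpha_i\ge0$ of sum $rn$, and a recession direction $v$ of $P$. Then $\sum_i\lfloor\alpha_i\rfloor\ge(r-1)n$. So we can form $r-1$ sums of $n$ vertices each, using $y_i$ at most $\lfloor\alpha_i\rfloor$ times in total. These sums and the remainder of $z$ are the required conformal summands.
\end{proof}

The second ingredient combines the scaling technique of Hochbaum and Shanthikumar~\cite{HS} with the dynamic program of Cunningham and Geelen~\cite{CG}.

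\begin{lemma}\label{lem:local}
Fix $q$ and $w$. Let $A\in\Z^{m\times n}$ have entries of absolute value at most $q$, a $q$-bounded kernel, and a matroid of branch-width at most $w$. Given a feasible point, a finite separable convex function $f$ with a comparison oracle can be minimized over $\{x\in\Z^n:Ax=b,\ l\le x\le u\}$ in polynomial time.
\end{lemma}

\begin{proof}
\emph{Scaling.} Let $L=\ker A\cap\Z^n$. For decreasing $j$ we maintain a point $x$ that is optimal among the feasible points of $x+2^jL$. The given point qualifies when $2^j>\|u-l\|_\infty$, and we are done at $j=0$.

Suppose that $x$ is optimal in $x+2^{j+1}L$, and let $x'$ be optimal in $x+2^jL$. Write $x'-x=2^j\sum_i\alpha_iu_i$ conformally, with at most $n$ circuit vectors $u_i$ and $\alpha_i\ge0$. Put $v=2^{j+1}\sum_i\lfloor\alpha_i/2\rfloor u_i$. Both $x+v$ and $x'-v$ are feasible, and $f(x+v)\ge f(x)$. By~\eqref{eq:convex}, $x'-v$ is also optimal. So it suffices to find the best feasible point $x+2^jh$ with $h\in L$ and $\|h\|_\infty\le2nq$.

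\emph{Dynamic programming.} Compute a binary decomposition of width $\Oh(w)$ in polynomial time~\cite{OS}. Let $X$ be the set of columns below a node. Consider the partial vectors $h_X$ that respect the bounds and for which $A_Xh_X$ lies in the span of the other columns. For each value of $A_Xh_X$, store a best such vector. Partial vectors are compared by extending them with zeros.

The values $A_Xh_X$ are integer vectors of norm at most $2n^2q^2$ in a space of dimension $\lambda(X)=\Oh(w)$, so there are polynomially many. Each table is obtained by trying all pairs of entries from the tables of the children. The entry for the value $0$ at the root is the desired $h$.
\end{proof}

\begin{theorem}\label{thm:alg}
Fix $q$ and $w$, and consider \GILP{} with local matrices whose kernel is $q$-bounded.
\begin{enumerate}
\item[(1)] If $M(A)$ has branch-depth at most $w$, it can be solved in time $2^{\Oh(p^2\log p)}|I|^{\Oh(1)}$.
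\item[(2)] If $M(A)$ has branch-width at most $w$, it can be solved in time $2^{\Oh(p^2\log p)}\,n^p\,|I|^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Normalization.} Ignoring all bounds, the vectors $y\in\Z^p$ for which $Ax=b-Cy$ has an integer solution form a coset of a lattice, or there are none. Using Hermite normal forms~\cite{Schrijver}, we either detect the latter case or write this coset as $\{y_0+Dv:v\in\Z^{p'}\}$, where $D$ has full column rank $p'\le p$. We also find integral $x_0$ and $F$ with $A(x_0+Fv)=b-C(y_0+Dv)$ for all $v$.

Let $R$ be a tableau of $\ker A$, and let $A'=q[I\ \ {-R}]$. This integer matrix has the same kernel as $A$. The equations of the instance therefore become
\[
-A'Fv+A'x=A'x_0,
\]
and the bounds on $y$ confine $v$ to a polytope. If $p'=0$, we add one global variable fixed to zero. We apply Theorem~\ref{thm:kll} with local matrix $A'$.

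Let $\bar A=[A'\ \ I]$ and $\bar V=\ker\bar A$. Each new column is a copy of a column of $A'$, divided by $q$. Exact copies only add circuit vectors with two nonzero entries $1$ and $-1$, apart from renaming coordinates in existing ones. So $\bar V$ is $q^2$-bounded by Proposition~\ref{prop:bounded}. The entries of $\bar A$ have absolute value at most $q^2$. In a decomposition of $M(A)$, replace each copied leaf by a node with two leaves. This shows that branch-width and branch-depth grow by at most one. Condition (b) now follows from Lemma~\ref{lem:local}.

\emph{Midpoint convexity.} The space $\bar V$ is $\mu$-divisible. In case (1), $\mu$ is a constant by Theorem~\ref{thm:tame}. In case (2), Lemma~\ref{lem:nq} gives $\mu\le2nq^2$. Condition (a) follows as in~\cite{Ligthart}. Let $x$ and $x'$ be integer vectors with $\bar Ax=r+\mu(z-e)$ and $\bar Ax'=r+\mu(z+e)$. Put $a=(0,e)$, so that $\bar Aa=e$. Then $x'-x\in2\mu a+\bar V$, and hence there is an integer vector $u\sqsubseteq x'-x$ in $\mu a+\bar V$. Both $x+u$ and $x'-u$ are mapped to $r+\mu z$, so~\eqref{eq:convex} gives $2h(z)\le f(x)+f(x')$.

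Theorem~\ref{thm:kll} yields the stated running times.
\end{proof}

We can now put the results together. For a class $\M$ of matroids, let $\GILP(\M,q)$ be the restriction of \GILP{} to $q$-integral local matrices $A$ with $M(A)\in\M$.

\begin{theorem}\label{thm:main}
Let $\M$ be a class of matroids closed under minors and isomorphism, and fix $q\ge1$.
\begin{enumerate}
\item[(1)] If $\M$ excludes a fan, then $\GILP(\M,q)$ can be solved in time $2^{\Oh(p^2\log p)}|I|^{\Oh(1)}$.
\item[(2)] If $\M$ contains all fans but excludes a planar graph, then it can be solved in time $2^{\Oh(p^2\log p)}n^p|I|^{\Oh(1)}$. If $30$ divides $q$, then it is \Wone-hard, and under ETH it cannot be solved in time $f(p)|I|^{o(p)}$.
\item[(3)] If $\M$ contains all planar graphs and $3$ divides $q$, then it is \NP-hard for $p=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bounded}, the local matrices have $q$-bounded kernels, and their matroids are representable over one fixed finite field. Fans are planar, so Theorem~\ref{thm:minors} bounds the branch-width in cases (1) and (2), and the branch-depth in case (1). The algorithms follow from Theorem~\ref{thm:alg}. The lower bounds are Theorem~\ref{thm:hard}(b) and Proposition~\ref{prop:planar}.
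\end{proof}

\section{Discussion and future work}\label{sec:discussion}

We have shown that tractability and bounded fractionality of the local matrix do not make an ILP fixed-parameter tractable in its global variables, unless $\FPT=\Wone$. This is so even for half-integral matrices. Among minor-closed restrictions on the column matroid, bounded fractionality is sufficient for every $q$ precisely when some fan is excluded.

Two limitations should be noted. First, the degree of the polynomial in Theorem~\ref{thm:main}(1) depends on $\M$ and $q$. We thus cover more local matrices than the 4-block algorithms~\cite{JOW,KLL}, but we do not match their running times on $n$-fold matrices. Second, our hardness proof for fans uses fractionality $30$, and the half-integral construction uses other matroids. We have not determined the borderline for small values of $q$, in particular for $q=2$.

Finally, the subsystems of Lemma~\ref{lem:gadget} have small circuit vectors but large Graver elements. This leaves room for a positive result with no assumption on the matroid: is every space whose Graver elements have maximum norm at most $g$ also $\mu$-divisible, for some $\mu$ that depends only on $g$?

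\end{document}
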